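\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{prob}[prop]{Problem}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\by}{\mathbf{y}}

\title[The sharp genus bound for spin loci]{The sharp genus bound for components of moduli spaces of spin curves with the expected codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

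\begin{document}

\begin{abstract}
Let $\cS^r_g$ be the locus of spin curves $(C,L)$ of genus $g$ with $h^0(L)\geq r+1$ and $h^0(L)\equiv r+1 \pmod 2$. We prove that, for all sufficiently large $r$, this locus has a component of the expected codimension $\binom{r+1}{2}$ if and only if $g\geq \frac{r(r+1)}{6}+1$, that is, exactly when its expected dimension is nonnegative. At a general point of the component that we construct, $L$ is very ample and has injective Gaussian map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spin curve of genus $g\geq2$ is a smooth complex projective curve $C$ together with a theta characteristic, that is, a line bundle $L$ with $L^2\cong\omega_C$. The moduli space $\cS_g$ of spin curves has dimension $3g-3$. Mumford \cite{MU} showed that the parity of $h^0(L)$ is locally constant on it, which leads one to the loci
$$\cS^r_g:=\left\{(C,L)\in\cS_g : h^0(L)\geq r+1,\ h^0(L)\equiv r+1 \ (\mathrm{mod}\ 2)\right\}.$$
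By a theorem of Harris \cite{HA}, no irreducible component of $\cS^r_g$ has codimension greater than $\binom{r+1}{2}$. A component attaining this value is said to have the \emph{expected codimension}. Benzo \cite{BE2} raised the following geography problem.

\begin{prob}\label{problem}
Determine the pairs of positive integers $(r,g)$ such that $\cS^r_g$ has a component of the expected codimension.
\end{prob}

Since a codimension cannot exceed $3g-3$, such a pair satisfies
\begin{equation}\label{necessary}
g\geq\frac{r(r+1)}{6}+1 .
\end{equation}
In the other direction, $\cS^1_g$ is a divisor for $g\geq3$, and Teixidor \cite{TEI} treated further small values of $r$. Farkas \cite{FA} found components of the expected codimension for $r\leq11$, $r\neq10$, and conjectured that they exist whenever $g\geq\binom{r+2}{2}$. Benzo proved this conjecture in \cite{BE1}, and later halved the leading term.

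\begin{teo}[{\cite[Theorem 1.3]{BE2}}]\label{benzo}
If $r\geq2$ and $g\geq\lfloor\frac{r^2+10r+1}{4}\rfloor$, then $\cS^r_g$ has a component of the expected codimension.
\end{teo}

We show that, once $r$ is large, the necessary condition \eqref{necessary} is also sufficient.

\begin{teo}\label{main}
There is an integer $r_0$ such that, for every $r\geq r_0$, the locus $\cS^r_g$ has a component of the expected codimension if and only if $g\geq\frac{r(r+1)}{6}+1$. The component can be chosen so that at its general point $(C,L)$ one has $h^0(L)=r+1$, the bundle $L$ is very ample, and the Gaussian map $\Psi_L:\wedge^2H^0(L)\to H^0(\omega_C^2)$ is injective.
\end{teo}

For each $r<r_0$ the earlier results leave only finitely many genera undecided. Hence Problem \ref{problem} is solved up to a finite set.

\begin{cor}
With finitely many exceptions, the pairs in Problem \ref{problem} are exactly those satisfying \eqref{necessary}. Moreover, if $r\geq r_0$, $r\not\equiv1\pmod3$ and $g=\frac{r(r+1)}6+1$, then $\cS^r_g$ has an isolated point $(C,L)$ at which $\Psi_L$ is an isomorphism.
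\end{cor}

Exceptions do exist (Remark \ref{last}). We do not list them, and we do not compute $r_0$.

An isolated point of $\cS^r_g$ does not degenerate to a singular complex curve, so we degenerate in mixed characteristic. We split a vector space of dimension $r+1$ into summands of dimension three, one of which is allowed to be slightly larger, and place a plane quintic, or another half-canonical complete intersection, in each. We join these curves by rational curves and smooth the nodes over a $p$-adic ring. To leading order, all $r+1$ sections survive when an explicit bivector $\Omega$ vanishes (Proposition \ref{smoothing}).

A rational curve joining two quintics raises the genus by one and depends on three parameters. Three such curves are exactly enough to cancel the nine entries of $\Omega$ belonging to that pair of quintics. Doing this for every pair leaves only $O(r)$ free parameters, and most of the paper is devoted to removing them.

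When two of the rational curves meet a quintic at the same point, they merge into one. This imposes one condition and creates one new parameter. Three of the new parameters can take the place of a rational curve elsewhere, and the genus drops by one. We need all these coincidences to occur at once, and transversally. For this we use \emph{switches}: small systems of rational curves that can be turned on or off without changing the genus, and that add a definite tensor to one component of $\Omega$. For a random choice of the curves over $\ZZ/p^2$, the subset sums of these tensors take every value.

Several ingredients come from earlier work. The skew-symmetric description of $\cS^r_g$ goes back to \cite{MU,HA}, and the Gaussian criterion is Nagaraj's \cite{NAG}, used as in \cite{FA,BE1,BE2}. Lemma \ref{plumbing} is an algebraic version, allowing $H^0(L)\neq0$, of the sewing formalism of Yamada \cite{YA} and Tuite--Zuevsky \cite{TZ}. Lemma \ref{terracini} is a computation of Terracini type, Lemma \ref{graph} imitates Henneberg's construction of rigid frameworks, and the use of random subset sums follows Erd\H{o}s and R\'enyi \cite{ER}.

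\medskip
We write $\PP(U)$ for the space of lines in $U$, and $\widehat C\subset U\smallsetminus\{0\}$ for the cone over $C\subset\PP(U)$. A dot denotes a first order variation. Throughout, $p$ is a large prime and $W$ is the ring of Witt vectors of $\overline\FF_p$. All constants implied by $O(\cdot)$ are absolute.

\section{Preliminary results}

\subsection{Theta characteristics and the Gaussian map}

The Gaussian map of a spin curve $(C,L)$ is given locally by $\Psi_L(s\wedge t)=s\,dt-t\,ds$.

\begin{teo}[{\cite[Theorem 1]{NAG}}]\label{nagaraj}
Suppose that $h^0(L)=r+1$. The tangent space to $\cS^r_g$ at $(C,L)$, which consists of the first order deformations to which all sections of $L$ extend, is the annihilator of $\mathrm{im}\,\Psi_L$ in $H^1(T_C)=H^0(\omega_C^2)^\vee$.
\end{teo}

By the Lefschetz principle this holds over any field of characteristic zero. Together with Harris' bound \cite[Theorem 1.10]{HA} it gives the following criterion.

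\begin{fact}\label{criterion}
If $h^0(L)=r+1$ and $\Psi_L$ is injective, then $(C,L)$ lies on a component of $\cS^r_g$ of the expected codimension.
\end{fact}

For $a=3,4,5$, a \emph{core of rank $a$} is a smooth complete intersection curve $C\subset\PP^{a-1}$ of type $(5)$, $(3,3)$, $(2,2,3)$ respectively. Its genus $g_a$ is $6$, $10$, $13$. It is linearly normal and $\omega_C\cong\cO_C(2)$. Cores of rank $a$ are parameterized by a smooth $\ZZ$-scheme $\cH_a$ with geometrically irreducible fibres, open in the Hilbert scheme, of relative dimension $20$, $36$, $50$. In each case
\begin{equation}\label{dimH}
\dim\cH_a=3g_a-3-\binom a2+a^2-1 .
\end{equation}
Complex cores have injective Gaussian map, as observed in \cite{FA}. Indeed $H^0(N_C^\vee(2))=\ker\Psi_{\cO_C(1)}\oplus H^0(\mathcal I_C(2))$ (see \cite[Section 2.2]{BE2}), and $h^0(N_C^\vee(2))$ is the number of quadrics among the equations of $C$. Over any algebraically closed field, injectivity means that the tangent lines to $C\subset\PP(U)$ span $\wedge^2U$.

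\subsection{General points over finite fields}

\begin{teo}[\cite{LW}; see {\cite[Theorem 7.7.1]{PO}}]\label{lw}
Let $X\to S$ be a fixed morphism of schemes of finite type over $\ZZ$, and let $s\in S(\FF_p)$. Then $|X_s(\FF_p)|=O(p^{\dim X_s})$. If $X_s$ is geometrically irreducible, then $|X_s(\FF_p)|=p^{\dim X_s}(1+O(p^{-1/2}))$.
\end{teo}

We apply this to finitely many families, mostly in two ways. First, a nonempty open subset of a geometrically irreducible variety, both taken from a fixed family, contains all but a proportion $O(1/p)$ of its $\FF_p$-points. Second, if $X$ is smooth over $\ZZ$ with geometrically irreducible fibres, a constructible property that holds at a general complex point of $X$ holds at all but a proportion $O(1/p)$ of $X(\FF_p)$.

\subsection{Plumbing of spin curves}

Let $(R,\mathfrak m)$ be a complete noetherian local ring with residue field $\overline\FF_p$. Let $\widetilde X$ be a smooth projective curve over $R$, possibly disconnected, with a line bundle $L$ and an isomorphism $L^2\cong\omega_{\widetilde X/R}$. Assume that $H^1(L)$ is free, and put $V=H^0(L)$. Mark finitely many disjoint sections, at least one on each component. At the $i$-th one choose a formal coordinate $z_i$ and a generator $e_i$ of $L$ with $e_i^2=dz_i$. Finally, choose an involution $i\mapsto\bar\imath$ without fixed points, and elements $t_i=-t_{\bar\imath}\in\mathfrak m$.

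To the pair $\{i,\bar\imath\}$ attach the ring $R[[z_i,z_{\bar\imath}]]/(z_iz_{\bar\imath}+t_i^2)$ and the module over it with generators $e_i,e_{\bar\imath}$ and relations $z_ie_{\bar\imath}=t_ie_i$, $z_{\bar\imath}e_i=t_{\bar\imath}e_{\bar\imath}$. This is the usual model of a spin structure that is not locally free at a node (cf.\ \cite{COR,JA}). The module is topologically free over $R$ on the elements $z_i^ke_i$, $z_{\bar\imath}^ke_{\bar\imath}$, $k\geq0$, and after inverting $z_i$ one has
\begin{equation}\label{transition}
z_{\bar\imath}^ke_{\bar\imath}=(-1)^kt_i^{2k+1}z_i^{-k-1}e_i .
\end{equation}
Modulo each power of $\mathfrak m$, glue these rings and modules to the complement $\widetilde X^\circ$ of the marked sections by matching Laurent expansions. Grothendieck's existence theorem then gives a flat projective curve $X/R$ and an $R$-flat coherent sheaf $\cL$ with a map $\cL^{\otimes2}\to\omega_{X/R}$. Over the locus where all $t_i$ are invertible, $X$ is smooth and $\cL$ is a theta characteristic.

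Write the expansions of a section of $L$ on $\widetilde X^\circ$ as $\sum_{k\geq0}(f^+_{i,k}z_i^k+f^-_{i,k}z_i^{-k-1})e_i$. The residue pairs the regular coefficients $f^+$ with the polar coefficients $f^-$. By \eqref{transition}, the gluing condition is
$$f^-=Tf^+,\qquad (Tf^+)_{i,k}:=(-1)^kt_i^{2k+1}f^+_{\bar\imath,k},$$
and $T$ is skew-symmetric. For $\sigma\in V$ let $\iota\sigma$ be its sequence of regular coefficients. By Serre duality, the sequences $f^-$ that come from sections on $\widetilde X^\circ$ form the kernel of the transpose $\iota^\vee$, which is a split surjection onto $V^\vee$. On each component choose linearly a section $\varsigma(f^-)$ with given polar coefficients $f^-\in\ker\iota^\vee$, and let $Sf^-$ be its regular coefficients. The residue theorem shows that $S$ is skew-symmetric on $\ker\iota^\vee$. Extend it, component by component, to a skew-symmetric map on all sequences $f^-$.

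\begin{lem}\label{plumbing}
The map
$$A:=\iota^\vee(1-TS)^{-1}T\iota=\sum_{j\geq0}\iota^\vee T(ST)^j\iota:V\longrightarrow V^\vee$$
is skew-symmetric, and $H^0(X_{R'},\cL_{R'})\cong\ker(A\otimes R')$ functorially in the $R$-algebra $R'$. If $R'$ is a quotient of $R$, the section $s_\sigma$ attached to $\sigma$ has polar coefficients $f^-=(1-TS)^{-1}T\iota\sigma$ and is given on the formal completion of $\widetilde X^\circ$ by $\sigma+\varsigma(f^-)$.
\end{lem}

\begin{proof}
Modulo a power of $\mathfrak m$, the matrix $T$ has finitely many nonzero entries, all in $\mathfrak m$. So the series converges, and each term is skew-symmetric. Let $N$ be an $R$-module of finite length. A section of $\cL\otimes N$ is a section $\sigma+\varsigma(f^-)$ with coefficients in $N$ such that $\iota^\vee f^-=0$ and $f^-=T(\iota\sigma+Sf^-)$. The second equation determines $f^-$, and the first then reads $A\sigma=0$. Thus $H^0(\cL\otimes N)=\ker(A\otimes N)$. This extends to finitely generated $N$ by the theorem on formal functions, and to all $N$ by direct limits.
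\end{proof}

\subsection{Configurations and a smoothing criterion}

Let $C_\alpha\subset\PP(U_\alpha)$, $1\leq\alpha\leq m$, be cores of ranks $a_\alpha$. Put $U=\bigoplus U_\alpha$ and $n=\sum a_\alpha$. For $\alpha\neq\beta$ let $E_{\alpha\beta}=E_{\beta\alpha}$ be the subspace $U_\alpha\wedge U_\beta$ of $\wedge^2U$. We identify it with $U_\alpha\otimes U_\beta$ once the pair is ordered. The tensors $u\wedge v$ with $u\in\widehat C_\alpha$, $v\in\widehat C_\beta$ form a smooth threefold $\Sigma_{\alpha\beta}$, which spans $E_{\alpha\beta}$.

A \emph{connector with $\ell\geq2$ legs} consists of vectors $u_1,\dots,u_\ell$ on the cones over $\ell$ different cores, and scalars $x_1,\dots,x_\ell$ whose differences are units. Its \emph{feet} are the points $[u_i]$, and its \emph{components} are the tensors
$$\frac{u_i\wedge u_j}{x_i-x_j},\qquad i<j .$$
For $\ell\leq4$ we record a connector by its components only. These may be any tensors $\bar u_i\wedge\bar u_j/D_{ij}$, where the $\bar u_i$ lie on the cones and the $D_{ij}$ are units, subject for $\ell=4$ to $D_{12}D_{34}-D_{13}D_{24}+D_{14}D_{23}=0$. Indeed, the $D_{ij}$ are then the minors of a $2\times\ell$ matrix. Over a local ring with infinite residue field, its columns can be brought by $\mathrm{SL}_2$ to the form $c_i(x_i,1)$, and we take $u_i=\bar u_i/c_i$. A connector with two legs is a \emph{bridge}; it is just a point of some $\Sigma_{\alpha\beta}$. A connector with three legs is a \emph{tripod}.

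Let $\gamma,\alpha,\beta$ be distinct. A \emph{fork with root $\gamma$} is a triple of components
$$u\wedge v\in\Sigma_{\gamma\alpha},\qquad u'\wedge v'\in\Sigma_{\gamma\beta},\qquad \tau\,v\wedge v'\in E_{\alpha\beta},$$
where $\tau$ is any scalar. Tripods correspond to forks with $[u]=[u']$ and $\tau$ a unit. A fork over $W/p^2$ is \emph{thin} if $[u]\equiv[u']$ and $\tau\equiv0$ modulo $p$, while $[u]\neq[u']$ and $\tau\neq0$. We regard a thin fork as having $\ell=3$ legs, with feet $[u],[v],[v']$.

A \emph{configuration} consists of the cores and of finitely many connectors and forks. Configurations of a given combinatorial type, with varying cores, form a smooth $\ZZ$-scheme $Z$. Adding all components gives a morphism
$$\Omega=(\Omega_{\alpha\beta}):Z\longrightarrow\bigoplus_{\alpha<\beta}E_{\alpha\beta}.$$
The \emph{genus} $g$ of the configuration is defined by
\begin{equation}\label{genus}
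g-1=\sum_\alpha(g_{a_\alpha}-1)+\sum_{\text{connectors, forks}}(\ell-1).
\end{equation}

\begin{prop}\label{smoothing}
Let $\mathbf z\in Z(W/p^2)$ be a connected configuration of genus $g$ with the following properties:
\begin{itemize}
\item[$(i)$] the Gaussian maps of the cores are injective modulo $p$;
\item[$(ii)$] all forks are thin, and they have distinct roots;
\item[$(iii)$] the feet of different connectors and forks are distinct modulo $p$;
\item[$(iv)$] $\Omega(\mathbf z)=0$, and $d\Omega$ is surjective at $\mathbf z$ modulo $p$.
\end{itemize}
Then there is a complex spin curve $(C,L)$ of genus $g$ such that $h^0(L)=n$, the bundle $L$ is very ample and $\Psi_L$ is injective.
\end{prop}

\begin{proof}
\emph{Step 1: the base ring.} Lift $\mathbf z$ to $Z(W)$ and choose formal coordinates $\mathbf w$ on $Z$ centred at the lift. By $(i)$, each $C_\alpha$ has $\binom{a_\alpha}2$ points modulo $p$, distinct from the feet, whose tangent lines form a basis of $\wedge^2U_\alpha$. Introduce a variable $s_j$ for each of these auxiliary points. Put $W'=W[\varpi]$ with $\varpi^2=p$, and $R=W'[[\mathbf w,\mathbf s]]$. Every unit of $R$ is a square. We work with the configuration over $R$ whose coordinates are $p\mathbf w$.

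Give each core the theta characteristic $\cO(1)$, so that $V=U^\vee$. Mark the feet and lifts of the auxiliary points. At a marked point of $C_\alpha$, with chosen $z$ and $e$, a section $\sigma\in V$ has expansion $\sigma(\phi(z))e$, where $\phi(z)\in U_\alpha[[z]]$ is an arc in $\widehat C_\alpha$.

Suppose that $\gamma$ is the root of a fork, and let $\phi_0,\phi_1,\phi_2$ be the arcs at its feet on $C_\gamma,C_\alpha,C_\beta$. Its components can be written as
$$c_1\,\phi_0(0)\wedge\phi_1(0),\qquad c_2\,\phi_0(\eta)\wedge\phi_2(0),\qquad c_3\,\phi_1(0)\wedge\phi_2(0),$$
with $c_1,c_2\in R^\times$. Thinness gives $\eta,c_3\in pR^\times$. Choose $\lambda_\gamma\in R^\times$ with
\begin{equation}\label{lambda}
p^2\lambda_\gamma^2c_1c_2=-\eta c_3 .
\end{equation}
If $\gamma$ is not a root, put $\lambda_\gamma=1$.

\emph{Step 2: the rational components.} We plumb copies of $\PP^1$, with coordinate $x$, to the marked points of the cores. In the following list $z_i,e_i,t_i$ refer to the marked point on $\PP^1$, and $\phi_i$ to its partner.
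\begin{itemize}
\item For a connector, mark the points $x_i$, with $z_i=x-x_i$ and $e_i=\sqrt{dx}$. If $u_i\in\widehat C_\alpha$, define $t_i\in pR^\times$ by $t_i\phi_i(0)=p\lambda_\alpha u_i$.
\item For a fork, mark $\infty,0,1$. Use $z_0=-1/x$, $e_0=-\sqrt{dx}/x$ at $\infty$, and treat $0$ and $1$ as above. Put
$$t_0^2=\eta,\qquad t_0t_1=-p^2\lambda_\gamma\lambda_\alpha c_1,\qquad t_0t_2=-p^2\lambda_\gamma\lambda_\beta c_2 .$$
Then $t_0\in\varpi R^\times$ and $t_1,t_2\in\varpi^3R^\times$. By \eqref{lambda}, $t_1t_2=-p^2\lambda_\alpha\lambda_\beta c_3$.
\item For the $j$-th auxiliary point, mark only $0$. Use the coordinate given by $x=z_j+s_jz_j^3$, and put $t_j=\varpi$.
\end{itemize}
The resulting curve $X/R$ has connected fibres of arithmetic genus $g$.

\emph{Step 3: the matrix $A$.} Regard $A$ as an element of $\wedge^2U$ through the form $\langle A\sigma,\sigma'\rangle$. Let $P$ be the block of $TST$ indexed by the marked points of the cores. Since $T$ exchanges cores and rational components, $A=\sum_{j\geq0}\iota^\vee P(SP)^j\iota$. We check that each rational component contributes a multiple of $p^2$ to $P$, and compute its contribution to $\iota^\vee P\iota$.

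On the component of a connector, the section with polar coefficients $f^-$ is $\sum f^-_{i,k}(x-x_i)^{-k-1}\sqrt{dx}$. The entries of $P$ are divisible by $t_i^{2k+1}t_j^{2l+1}$, hence by $p^2$, and by $p^4$ unless $k=l=0$. Modulo $p^4$ the contribution is
$$\sum_{i<j}t_it_j\frac{\phi_i(0)\wedge\phi_j(0)}{x_i-x_j}.$$

On the component of a fork, $z_0^{-k-1}e_0=(-1)^kx^k\sqrt{dx}$ is regular away from $\infty$. So the block of $S$ from $\infty$ to itself is zero, and the other entries of $P$ are divisible by $\varpi^4=p^2$. The polar coefficients $T\iota\sigma$ at $\infty$ produce the section $t_0\,\sigma(\phi_0(t_0^2x))\sqrt{dx}$. Coefficients with $k\geq1$ at $0$ or $1$ carry a further factor $\varpi^6$. Hence, modulo $p^4$, the contribution is
$$-t_0t_1\,\phi_0(0)\wedge\phi_1(0)-t_0t_2\,\phi_0(\eta)\wedge\phi_2(0)-t_1t_2\,\phi_1(0)\wedge\phi_2(0).$$

On an auxiliary component, $x^{-1}\sqrt{dx}=(z_j^{-1}+\frac12s_jz_j+\cdots)\sqrt{dz_j}$. Thus $S_{00}=0$ and $S_{10}=-S_{01}=s_j/2$, and the entries of $P$ are $\pm p^{k+l+1}S_{kl}$. The contribution lies in a single $\wedge^2U_\alpha$ and equals $\pm\frac12p^2s_j\,\phi_j(0)\wedge\phi_j'(0)$ modulo $p^3$.

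It follows that $A\equiv\iota^\vee P\iota$ modulo $p^4$, and that
\begin{align*}
A_{\alpha\beta}&\equiv p^2\lambda_\alpha\lambda_\beta\,\Omega_{\alpha\beta}(p\mathbf w) \pmod{p^4}\qquad(\alpha\neq\beta),\\
A_{\alpha\alpha}&\equiv \tfrac12p^2\sum\nolimits_j\pm s_j\,\phi_j(0)\wedge\phi_j'(0)\pmod{p^3},
\end{align*}
where the sum runs over the auxiliary points of $C_\alpha$.

\emph{Step 4: solving $A=0$.} By $(iv)$, $\Omega(p\mathbf w)\equiv p\,d\Omega(\mathbf w)$ modulo $p^2$. So the $\binom n2$ coordinates of the tensors $A_{\alpha\beta}/(p^3\lambda_\alpha\lambda_\beta)$ and $A_{\alpha\alpha}/p^2$ lie in $R$, and reduce modulo $\varpi$ to independent linear forms in $(\mathbf w,\mathbf s)$. Hensel's lemma gives a local $W'$-homomorphism $R\to W'$ at which $A$ vanishes and $dA$ has rank $\binom n2$.

Let $\KK$ be the fraction field of $W'$. All $t_i$ are nonzero in $\KK$, so we obtain a smooth spin curve $(C,L)$ of genus $g$ over $\KK$. Lemma \ref{plumbing} gives $h^0(L)=n$. Applied to $\KK[\varepsilon]/(\varepsilon^2)$, it shows that the directions in the variables $(\mathbf w,\mathbf s)$ along which all sections extend form $\ker dA$. By Theorem \ref{nagaraj}, this subspace of codimension $\binom n2$ is the inverse image of $(\mathrm{im}\,\Psi_L)^\perp$ under the Kodaira--Spencer map. Hence $\Psi_L$ is injective.

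\emph{Step 5: very ampleness.} Let $\Gamma\subset\PP(U)_\KK$ be the image of $C$ under $|L|$, and let $\Gamma_0$ be its flat limit over $\overline\FF_p$. We evaluate the sections $s_\sigma$ at $\KK$-points of $C$.

On the cores the polar coefficients of $s_\sigma$ are divisible by $p^2$, so $s_\sigma\equiv\sigma$ there and $\Gamma_0$ contains the cores. On the component of a connector, $s_\sigma/p\equiv\sum_i\lambda_{\alpha(i)}\sigma(u_i)(x-x_i)^{-1}\sqrt{dx}$, where $u_i\in\widehat C_{\alpha(i)}$. So $\Gamma_0$ contains a rational normal curve of degree $\ell-1$ through the feet. On the component of a fork, $s_\sigma\equiv t_0\sigma(\phi_0(0))\sqrt{dx}$ modulo $\varpi^3$. For $\zeta\in W'^\times$, consider the point of the annulus between this component and $C_\alpha$ at which the coordinate of $C_\alpha$ equals $t_0t_1/\zeta$. By \eqref{transition}, the value of $s_\sigma$ there is $\sigma(\phi_1(0)-\zeta\phi_0(0))$ modulo $\varpi$. The same applies to $C_\beta$. So $\Gamma_0$ contains the two lines joining the foot on $C_\gamma$ to the other two feet.

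Let $Y\subset\Gamma_0$ be the reduced union of all these curves. By $(iii)$, the linear spans of the curves coming from different connectors and forks are disjoint, and each span meets $\bigcup\PP(U_\alpha)$ only in its feet, with reduced structure. Therefore $\deg Y=g-1$ and $\chi(\cO_Y)=1-g$, by \eqref{genus}. As $\deg L=g-1$, the system $|L|$ is base point free and birational, and the ideal of $Y$ in $\Gamma_0$ has finite length. Hence
$$\chi(\cO_\Gamma)=\chi(\cO_{\Gamma_0})\geq\chi(\cO_Y)=\chi(\cO_C),$$
which forces the normalization map $C\to\Gamma$ to be an isomorphism.

Finally, $(C,L)$ is defined over a finitely generated subfield of $\KK$, which we embed in $\mathbb C$.
\end{proof}

\section{Technical lemmas for the proof of the main result}

\subsection{Sums of decomposable tensors}

In this subsection $C\subset\PP(U)$ is a core of rank $a$, and $C'\subset\PP(U')$ is a smooth plane quintic with equation $F$. Put $E=U\otimes U'$, and let $\Sigma\subset E$ be the threefold attached to the pair. Both $\Sigma^a$ and $E$ have dimension $3a$. We call the pair \emph{regular} if both Gaussian maps are injective and the sum map $\Sigma^a\to E$ is \'etale at a general point.

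Let $\by=(y_i)=(u_i\otimes v_i)$ be a general point of $\Sigma^a$. The $u_i$ form a basis of $U$; let $(u_i^*)$ be the dual basis.

\begin{lem}\label{terracini}
A general complex pair $(C,C')\in\cH_a\times\cH_3$ is regular.
\end{lem}

\begin{proof}
If $u_j$ and $u_j'$ span the tangent line to $C$ at $[u_j]$, then $T_{y_j}\Sigma$ is spanned by $u_j\otimes\ker dF_{v_j}$ and $u_j'\otimes v_j$. The forms $u_i^*\otimes dF_{v_i}$ are coordinates on the quotient of $E$ by $\bigoplus u_j\otimes\ker dF_{v_j}$. So the sum map is \'etale at $\by$ if and only if
$$\det\big(u_i^*(u_j')\,dF_{v_i}(v_j)\big)_{i,j}\neq0 .$$
Take for the $[u_j]$ the coordinate points, with $j\in\ZZ/a$. The tuples of forms of the required degrees vanishing at these points make up a vector space, whose general member defines a core. It is therefore enough to find one tuple that defines a smooth curve germ at each $[u_j]$ and makes the determinant nonzero. In coordinates $X_j$, take
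\begin{itemize}
\item for $a=3$, the form $\sum X_j^4X_{j+2}$;
\item for $a=4$, the forms $\sum X_j^2X_{j+2}$ and $\sum X_j^2X_{j+3}$;
\item for $a=5$, two general combinations of the $X_jX_{j+2}$, and $\sum X_j^2X_{j+4}$.
\end{itemize}
In each case we may take $u_j'=u_{j+1}$. The determinant is then $\pm\prod dF_{v_{j+1}}(v_j)$, which is nonzero for general $v_j$.
\end{proof}

Now let $(C,C')$ be a regular pair over an algebraically closed field, and put $f_\by=u_1^*\otimes dF_{v_1}$. The tangent lines to $C'$ span $U'^\vee$, and any independent set in $U$ can be completed to a basis by general points of $\widehat C$. This gives:
\begin{equation}\label{span}
\begin{gathered}
\text{the forms $f_\by$, for $\by$ general, span $E^\vee$;}\\
\text{those with $y_2$ fixed span the annihilator of $u_2\otimes U'$.}
\end{gathered}
\end{equation}
Where the sum map is \'etale, let $\pi_\by:E\to T_{[u_1]}C$ be the inverse of its differential followed by the differential of $\by\mapsto[u_1]$. We call $[u_1]$ the \emph{first foot} of $\by$.

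\begin{lem}\label{sums}
Let $(C,C')$ be regular.
\begin{itemize}
\item[$(i)$] For general $y_1,\dots,y_{a-1},w_1,w_2,w_3\in\Sigma$ one has $E=\bigoplus T_{y_i}\Sigma\oplus\langle w_1,w_2,w_3\rangle$.
\item[$(ii)$] If $0\neq w\in E$, then $\pi_\by(w)\neq0$ for general $\by$.
\end{itemize}
\end{lem}

\begin{proof}
The $a-1$ tangent spaces in $(i)$ are independent, and $\Sigma$ spans $E$. This proves $(i)$. Suppose that $\pi_\by(w)=0$ for general $\by$. By symmetry, none of the points $[u_i]$ moves when the sum moves in the direction $w$. So $w=\sum u_i\otimes\dot v_i$ with $dF_{v_i}(\dot v_i)=0$. Then $f_\by(w)=0$, and $w=0$ by \eqref{span}.
\end{proof}

\begin{lem}\label{motion}
Let $(C,C')$ be regular, let $\dot C,\dot C'$ be embedded first order deformations, and let $\Lambda\in\mathrm{End}(E)$, $\kappa\in E$. For general $\by$, consider the unique first order motion of $\by$ on the deformed $\Sigma^a$ such that
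$$\sum\dot y_i=\Lambda\Big(\sum y_i\Big)+\kappa .$$
Suppose that the velocity of $[u_1]$ in $\PP(U)$ depends only on $[u_1]$. Then $\kappa=0$ and $\Lambda=M\otimes1+1\otimes M'$, where $M\in\mathrm{End}(U)$ and $M'\in\mathrm{End}(U')$ induce $\dot C$ and $\dot C'$.
\end{lem}

\begin{proof}
For general $u\in\widehat C$ let $\zeta(u)\in U$ represent the velocity of $[u]$. By symmetry, $\dot y_i=\zeta(u_i)\otimes v_i+u_i\otimes\dot v_i$ for all $i$, where $dF_{v_i}(\dot v_i)=-\dot F(v_i)$. Put $\Delta(u,v)=\Lambda(u\otimes v)-\zeta(u)\otimes v$. Applying $f_\by$ gives
$$f_\by(\kappa)+\sum_if_\by(\Delta(u_i,v_i))=-\dot F(v_1).$$
Replace $v_i$ by $c_iv_i$, divide by $c_1^4$, and compare the coefficients of $1$, $c_2$ and $c_1$:
\begin{equation}\label{three}
f_\by(\kappa)=0,\qquad f_\by(\Delta(u_2,v_2))=0,\qquad f_\by(\Delta(u_1,v_1))=-\dot F(v_1).
\end{equation}
By \eqref{span}, the first equation gives $\kappa=0$. The second gives $\Delta(u,v)\in u\otimes U'$ for general $u\in\widehat C$ and general $v\in\widehat C'$, hence for all $v\in U'$.

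Fix $v_0\in U'$ and a linear form $l_0$ with $l_0(v_0)=1$, and put $Mu=(1\otimes l_0)\Lambda(u\otimes v_0)$. Then $\zeta(u)\equiv Mu$ modulo $u$. So $M$ induces $\dot C$, and we may take $\zeta(u)=Mu$. The map $\Lambda-M\otimes1$ preserves $u\otimes U'$ for all $u\in\widehat C$. View it as a $3\times3$ matrix with entries in $\mathrm{End}(U)$. Each entry has all points of $\widehat C$ as eigenvectors, so it is a scalar. Thus $\Lambda-M\otimes1=1\otimes M'$. The last equation in \eqref{three} now reads $dF_v(M'v)=-\dot F(v)$ on $\widehat C'$, which says that $M'$ induces $\dot C'$.
\end{proof}

\subsection{Decorated cores and their rigidity}

Fix $h=105$. A \emph{decorated core} $b=(C;u_1,\dots,u_h;x_1,\dots,x_h)$ is a core with vectors $u_i\in\widehat C$ and scalars $x_i$. Let $B_a$ be the scheme of decorated cores of rank $a$. From now on
$$\BB=B_3^{m-1}\times B_a,\qquad a\in\{3,4,5\},$$
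so that every core except possibly $C_m$ is a plane quintic. A general point $\bb=(b_\alpha)$ of $\BB$ defines $h$ connectors with $m$ legs, which we call the \emph{hubs}. The $i$-th hub has legs $(u_{\alpha i},x_{\alpha i})$. The total component of the hubs in $E_{\alpha\beta}$ is $\omega_{\alpha\beta}=\omega(b_\alpha,b_\beta)$, where
$$\omega(b,b')=\sum_{i=1}^h\frac{u_i\otimes u_i'}{x_i-x_i'} .$$
Here and in the rest of the subsection, primes on $u_i$ and $x_i$ refer to $b'$.

The Lie algebra $\mathfrak{gl}_a$ injects into the tangent space to $B_a$ at $b$. Let $T_b$ be the quotient. By \eqref{dimH} its dimension is
\begin{equation}\label{da}
d_a=3g_a-4-\binom a2+3h .
\end{equation}
A tangent vector at $(b,b')$ is \emph{neutral} if there are endomorphisms $M,M'$ inducing $\dot C,\dot C'$ such that $\dot\omega=(M\otimes1+1\otimes M')\omega$. This defines a linear subspace of $T_b\oplus T_{b'}$. A neutral vector has a representative with $\dot C=\dot C'=0$. For such representatives, and $\omega\neq0$, neutrality means that $\dot\omega\wedge\omega=0$ in $\wedge^2E$. A \emph{test form} for $(b,b')$ is a linear form on $T_b\oplus T_{b'}$ that vanishes on the neutral vectors.

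Let $\mathfrak g$ be the $3h$-dimensional space of vector fields
$$\dot C=0,\qquad\dot x_i=\psi_i(x_i),\qquad\dot u_i=\tfrac12\psi_i'(x_i)u_i,$$
where the $\psi_i$ are polynomials of degree at most two. Acting on all cores at once, they leave every $\omega_{\alpha\beta}$ unchanged.

\begin{lem}\label{rigidity}
Over $\mathbb C$ the following statements hold.
\begin{itemize}
\item[$(i)$] For general $b\in B_a$ and $b_1,\dots,b_{d_a}\in B_3$, there are test forms for the pairs $(b,b_j)$, one for each pair, whose restrictions to $T_b$ are a basis of $T_b^\vee$.
\item[$(ii)$] There is $m_0\geq d_3$ such that, for general $b_1,\dots,b_{m_0}\in B_3$, every vector of $\bigoplus T_{b_j}$ that is neutral on all pairs comes from $\mathfrak g$.
\end{itemize}
\end{lem}

\begin{proof}
Write $P_i=u_i\otimes u_i'$ and $z_i=x_i-x_i'$, so that $\omega=\sum P_i/z_i$.

$(i)$ The forms can be chosen one at a time, provided that $\xi=0$ whenever $\xi\in T_b$ and $(\xi,0)$ is neutral for general $b'$. Represent such a $\xi$ with $\dot C=0$, and replace $u_i'$ by $c_iu_i'$ in $\dot\omega\wedge\omega=0$. The coefficient of $c_i^2$ gives $\dot u_i=\mu_iu_i$ for a scalar $\mu_i$. The coefficient of $c_ic_j$ gives $\mu_i-\dot x_i/z_i=\mu_j-\dot x_j/z_j$. Since the $z_i$ are arbitrary, all $\dot x_i$ vanish and all $\mu_i$ are equal. So $\xi=0$ in $T_b$.

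$(ii)$ For $k$ general decorated quintics, let $\Phi_k$ be the space of vectors that are neutral on all pairs. By $(i)$, the restriction $\Phi_{k+1}\to\Phi_k$ is injective for $k\geq d_3$. Hence it is bijective for all $k\geq m_0$, for some $m_0\geq d_3$. A vector $\xi\in\Phi_{m_0}$ therefore extends uniquely to a further general core $b$, and the extension is a rational function of $b$. Represent it by a rational vector field on $B_3$ with $\dot C=0$. Extending $\xi$ to two further cores shows that this field satisfies $\dot\omega\wedge\omega=0$ identically on $B_3\times B_3$.

Write $\omega=P_i/z_i+Q$. The polar part of order two of $\dot\omega\wedge\omega$ along $z_i=0$ gives
$$P_i\wedge(\dot z_iQ+\dot P_i)=0\qquad\text{on } z_i=0 .$$
Both $P_i$ and $\dot P_i$ lie in $u_i\otimes U'+U\otimes u_i'$, and in general $Q$ does not. So $\dot z_i=0$ on $z_i=0$, and $\dot P_i$ is proportional to $P_i$ there. This means that $\dot x_i=\psi_i(x_i)$ and $\dot u_i=\mu_i(b)u_i$ for rational functions $\psi_i,\mu_i$. Consequently
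$$0=\dot\omega\wedge\omega=\sum_{i<j}(w_i-w_j)\frac{P_i\wedge P_j}{z_iz_j},\qquad w_i=\mu_i(b)+\mu_i(b')-\frac{\psi_i(x_i)-\psi_i(x_i')}{z_i}.$$
Thus $w_i=w_j$ on $z_i=z_j=0$. Put $\nu_i=\mu_i-\frac12\psi_i'(x_i)$. Then $(\nu_i-\nu_j)(b)+(\nu_i-\nu_j)(b')=0$ for general $b,b'$ with the same $x_i$ and $x_j$. Using three such points we get $\nu_i=\nu_j$. After subtracting a scalar endomorphism we may assume that all $\nu_i$ vanish.

Now $w_i$ depends only on $x_i,x_i'$. Rescaling the $u_i$ independently shows that $w_i=w_j$ identically, so $w_i$ is constant. Since $w_i=\frac1{12}\psi_i'''(x_i)z_i^2+O(z_i^3)$, we get $\psi_i'''=0$. So the field lies in $\mathfrak g$. Subtract it from $\xi$. Then $(\xi_j,0)$ is neutral at $(b_j,b)$ for general $b$, and $\xi_j=0$ by the proof of $(i)$.
\end{proof}

\begin{lem}\label{graph}
For all large $m$ there is a simple graph $G$ on $\{1,\dots,m\}$, with degrees $O(1)$ and with exactly $\sum_\alpha d_{a_\alpha}-3h$ edges, which has the following property. For all but a proportion $O(m/p)$ of the points $\bb\in\BB(\FF_p)$, one can choose an $\FF_p$-rational test form for each edge so that these forms are linearly independent on $\bigoplus T_{b_\alpha}$.
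\end{lem}

\begin{proof}
Put $d=d_3$ and $D=2d+d^2$, and fix $m_1\geq(D+1)(m_0+1)+d_5$. We first treat $m_1$ general complex decorated quintics. Join each vertex $\gamma>d$ to its $d$ predecessors. Lemma \ref{rigidity} $(i)$ gives $d(m_1-d)$ independent test forms for these edges.

Suppose that this system has been enlarged to an independent one with fewer than $dm_1-3h$ edges. Fewer than $d^2$ edges were added, so all degrees are at most $D$. The common kernel of the forms contains a vector $\xi$ that does not come from $\mathfrak g$. We claim that $\xi$ fails to be neutral on some non-edge. Otherwise, choose $m_0$ pairwise nonadjacent vertices. By Lemma \ref{rigidity} $(ii)$, after subtracting an element of $\mathfrak g$, the vector $\xi$ vanishes at them. By $(i)$ it vanishes at every vertex adjacent to none of them, that is, at all but at most $Dm_0$ vertices. Each remaining vertex is nonadjacent to at least $d$ vertices where $\xi$ vanishes, so $\xi=0$. This contradiction proves the claim. We can therefore add edges until there are $dm_1-3h$ of them.

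To obtain $G$, join each $\gamma$ with $m_1<\gamma\leq m$ to its $d_{a_\gamma}$ predecessors. Independent test forms exist if they do on the first $m_1$ vertices and if the conclusion of Lemma \ref{rigidity} $(i)$ holds at each later vertex. These are $O(m)$ constructible conditions of finitely many types, so Theorem \ref{lw} applies. The exterior product of the forms is multilinear in them, so they can be chosen from $\FF_p$-rational bases of the spaces of test forms.
\end{proof}

\subsection{Switches}

Put $k_{\alpha\beta}=a_\alpha a_\beta/3$. We use two kinds of \emph{blocks}, each of which \emph{occupies} certain pairs of indices.
\begin{itemize}
\item A \emph{plain block} on $\alpha\beta$ consists of $k_{\alpha\beta}$ bridges in $\Sigma_{\alpha\beta}$. It occupies $\alpha\beta$.
\item Let $\alpha,\beta,\mu,\nu$ be distinct, with $\mu,\nu\neq m$. A \emph{switch for $\alpha\beta$} with auxiliary indices $\mu,\nu$ has three connectors, each with legs on these four cores. It also has $k-3$ bridges on each of the pairs $\alpha\mu,\beta\nu$, and $k-1$ bridges on each of the pairs $\alpha\nu,\beta\mu,\mu\nu$, where $k$ is the number attached to the pair in question. It occupies these five pairs. Its \emph{output} $\theta\in E_{\alpha\beta}$ is the sum of the three components on the sixth pair.
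\end{itemize}
A switch contributes $9+(\sum k-9)=\sum k$ to the genus, the same as plain blocks on its five pairs. Given $\bb$, a \emph{solution} of a block is a choice of its connectors whose total component on each occupied pair is the negative of the corresponding $\omega$.

\begin{lem}\label{blocks}
All but a proportion $O(m^8/p)$ of the points $\bb\in\BB(\FF_p)$ have the following properties.
\begin{itemize}
\item[$(i)$] All pairs of cores are regular, $x_{\alpha i}\neq x_{\beta i}$ for $\alpha\neq\beta$, and the feet of the hubs are distinct.
\item[$(ii)$] Every block has at least one and at most $O(1)$ solutions over $\overline\FF_p$, and its equations are \'etale at each of them.
\item[$(iii)$] For a solution of one block, or solutions of two blocks that occupy no common pair, all the feet are distinct from each other and from the feet of the hubs.
\end{itemize}
\end{lem}

\begin{proof}
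Each condition is constructible and involves at most eight cores. So it suffices to verify it for general complex decorated cores. Part $(i)$ follows from Lemma \ref{terracini}.

Take at most eight cores, in any order, and fix general curves, hub feet and scalars $x_{\alpha i}$. Choose the vectors $u_{\alpha i}$ on the lines over the feet, one core at a time. The map
\begin{equation}\label{linear}
(u_{\alpha i})_{i}\longmapsto(\omega_{\alpha\beta})_{\beta\text{ before }\alpha}\in U_\alpha\otimes\bigoplus_{\beta\text{ before }\alpha}U_\beta
\end{equation}
is linear, and its target has dimension at most $5\cdot21=h$. Its image is spanned by the $h$ tensors $u_{\alpha i}\otimes(u_{\beta i}/(x_{\alpha i}-x_{\beta i}))_\beta$. These are independent general points of an irreducible cone spanning the target, so \eqref{linear} is surjective. Thus the $\omega_{\alpha\beta}$ among these cores are jointly general, given the curves and the hub feet.

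A connector with four legs depends on nine parameters, and is determined by any five of its components. So the parameter variety of a block is irreducible, of the same dimension as the sum of the spaces $E$ over its occupied pairs. We claim that the map between the two is generically \'etale. For a plain block this is regularity. For a switch, take a tangent vector in the kernel at a general point. By regularity it moves nothing on the pairs $\alpha\mu$ and $\beta\nu$. In particular it fixes all twelve feet of the three connectors. Their components on the other three occupied pairs can then move only along the lines they span, and Lemma \ref{sums} $(i)$ shows that the vector is zero.

Now take one block, or the product of two blocks as in $(iii)$. The locus where the map is not \'etale, or where two feet coincide, is a proper closed subset. Its image has smaller dimension than the target, so it misses the general point given by the tensors $-\omega$. This proves $(ii)$ and $(iii)$.
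\end{proof}

We call a family $(\theta_j)_{j\in I}$ in an abelian group \emph{complete} if every element of the group equals $\sum_{j\in J}\theta_j$ for some $J\subset I$.

\begin{lem}\label{cover}
There is an absolute constant $c>0$ with the following property. Fix $K$ switches for a pair $\alpha\beta$, with $2K$ distinct auxiliary indices, and choose $\bb\in\BB(\ZZ/p^2)$ uniformly at random. With probability at least $1-O(1/p)-p^{30}(1-c)^K$, one can choose solutions over $\ZZ/p^2$ for some of these switches so that their outputs form a complete family in $E_{\alpha\beta}(\ZZ/p^2)$.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the scheme of quadruples $(b_\alpha,b_\beta,b_\mu,b_\nu)$ together with a solution of the switch. Restrict it to a dense open set $B^\circ$ of quadruples over which it is \'etale, and on which the maps \eqref{linear} for $\mu$ and $\nu$, in the order $\alpha,\beta,\mu,\nu$, are surjective. Let $\mathcal N$ be the scheme of tuples $(b_\alpha,b_\beta,y_1,y_2,y_3)$ with $y_i\in\Sigma_{\alpha\beta}$. The components of the three connectors on $\alpha\beta$ give a morphism $\mathcal M\to\mathcal N$.

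The fibre of $\mathcal M$ over a general $(b_\alpha,b_\beta)$ can be built as follows. Choose freely the curves $C_\mu,C_\nu$, their hub feet and scalars $x$, and all the connectors of the switch. Then solve the equations on $\alpha\mu,\beta\mu$, which are affine linear in the $u_{\mu i}$. Finally solve the other three, which are affine linear in the $u_{\nu i}$. Both linear parts are surjective. So the fibre is obtained from an irreducible variety by passing to open subsets and affine bundles. It is therefore geometrically irreducible, and it dominates $\Sigma_{\alpha\beta}^3$. By generic smoothness in characteristic zero, we may shrink $B^\circ$ so that $\mathcal M\to\mathcal N$ is smooth.

Condition on $(b_\alpha,b_\beta)$, discarding the proportion $O(1/p)$ for which the fibre modulo $p$ is empty or not geometrically irreducible. For the $j$-th switch, choose uniformly a point of $\mathcal M(\ZZ/p^2)$ over its quadruple, and let $\theta_j=y_1+y_2+y_3$ be its output. If there is no such point, put $\theta_j=0$. The $\theta_j$ are independent. The fibres of $\mathcal M\to B^\circ$ have bounded cardinality, so Theorem \ref{lw} and smoothness give absolute constants $c_1,c_2>0$ such that:
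\begin{itemize}
\item a point exists with probability at least $c_1$;
\item for any subset of $\Sigma_{\alpha\beta}^3(\ZZ/p^2)$ of density $\epsilon$, the probability that a point exists and $(y_1,y_2,y_3)$ lies in the subset is at most $c_2\epsilon$.
\end{itemize}

Let $\chi$ be a nontrivial character of $E_{\alpha\beta}(\ZZ/p^2)$. Since $\Sigma_{\alpha\beta}$ spans $E_{\alpha\beta}$ modulo $p$, the character $t\mapsto\chi(ty_1)$ of $\ZZ/p^2$ is nontrivial for all but a proportion $O(1/p)$ of the $y_1$. For such $y_1$, as $t$ runs through the units, $\chi(ty_1)$ is uniformly distributed over the primitive roots of unity of order $p$ or $p^2$. So the triples with $|\arg\chi(y_1+y_2+y_3)|\leq\epsilon$ have density at most $\epsilon+O(1/p)$. Take $\epsilon=\min\{1,c_1/4c_2\}$. For large $p$ we get $|\arg\chi(\theta_j)|>\epsilon$ with probability at least $c_1/2$. Hence the expected value of $|1+\chi(\theta_j)|/2$ is at most $1-c$, for an absolute $c>0$.

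The number of sets $J$ with $\sum_J\theta_j=y$ is
$$\frac{2^K}{|E_{\alpha\beta}(\ZZ/p^2)|}\sum_\chi\overline{\chi(y)}\prod_j\frac{1+\chi(\theta_j)}2 .$$
It is positive for every $y$ if $\sum_{\chi\neq1}\prod_j\frac12|1+\chi(\theta_j)|<1$. There are at most $p^{30}$ characters, so this sum has expected value at most $p^{30}(1-c)^K$. Markov's inequality concludes the proof.
\end{proof}

\begin{lem}\label{additive}
Let $(\theta_j)_{j\in I}$ be a family in an abelian group $H$ which is the disjoint union of three complete subfamilies, and let $y\in H$. Let $w_j\in\FF_p$ be such that $\sum_{j\in J}w_j$ takes the same value for all $J\subset I$ with $\sum_{j\in J}\theta_j=y$. Then $w_j=f(\theta_j)$ for a homomorphism $f:H\to\FF_p$.
\end{lem}

\begin{proof}
Let $I_1,I_2,I_3$ index the subfamilies. A set $J\subset I_s$ can be completed, using another subfamily, to a set with sum $y$. Hence $\sum_Jw_j=f_s(\sum_J\theta_j)$ for a function $f_s:H\to\FF_p$ with $f_s(0)=0$. By hypothesis $f_1(z)+f_2(z')+f_3(y-z-z')$ is constant. So $f_1(z)+f_2(z')$ depends only on $z+z'$, which shows that $f_1=f_2$ and that this function is additive. By symmetry $f_3=f_1$.
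\end{proof}

\section{The main result}

Let $r$ be large, and write $n=r+1=3(m-1)+a$ with $a\in\{3,4,5\}$. Put $K=\lfloor\sqrt m\rfloor$, and choose a prime $p$ with $m^{10}\leq p\leq2m^{10}$.

Consider the configuration made of the $h$ hubs and a plain block on every pair. Its genus $g_0$ satisfies
$$g_0-1=\sum_\alpha(g_{a_\alpha}-1)+h(m-1)+\sum_{\alpha<\beta}k_{\alpha\beta}.$$
Since $\binom n2=\sum\binom{a_\alpha}2+3\sum k_{\alpha\beta}$, formula \eqref{da} gives
\begin{equation}\label{count}
N:=3g_0-3-\binom n2=\Big(\sum_\alpha d_{a_\alpha}-3h\Big)+m .
\end{equation}
The least genus allowed by \eqref{necessary} is therefore
$$g(r):=\left\lceil\frac{r(r+1)}6\right\rceil+1=g_0-\lfloor N/3\rfloor .$$
The first summand in \eqref{count} is the number of edges of the graph $G$ of Lemma \ref{graph}. Each edge will carry a tripod, and each of the $m$ cores will be the root of a thin fork. Taken three at a time, these will allow us to remove $\lfloor N/3\rfloor$ bridges. We begin by reserving the pairs of indices that will be used.

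\begin{lem}\label{plan}
For large $m$ one can make the following choices.
\begin{itemize}
\item[$(i)$] Choose $3\lfloor N/3\rfloor$ ordered pairs $(\gamma,\alpha)$ with $\alpha\neq m$, called \emph{slots}. Each slot is either an edge of $G$, and is then called \emph{ordinary}, or is called \emph{special}. Different special slots have different $\gamma$.
\item[$(ii)$] Divide the slots into triples, and for each triple choose two further indices $\beta,\delta\neq m$. Call \emph{active} the pairs $\gamma\alpha,\gamma\beta,\alpha\beta,\alpha\delta$ for each slot of the triple, and the pair $\beta\delta$.
\item[$(iii)$] For each active pair choose $3K$ switches, with $6K$ distinct auxiliary indices.
\end{itemize}
This can be done so that the active pairs and the pairs occupied by the switches are all distinct, and so that each index lies in $O(1)$ active pairs and in $O(K)$ occupied pairs.
\end{lem}

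\begin{proof}
Start from $G$ and add the required pairs as new edges, in three rounds. Each step asks for one or two new vertices, different from $m$, which are adjacent neither to each other nor to any of at most six given vertices. We always take them among the vertices whose degree is at most twice the average. There are at least $m/2$ of those. In the first two rounds there are $O(m)$ edges and each vertex is given $O(1)$ times, so all degrees stay $O(1)$. In the third there are $O(Km)$ edges and each vertex is given $O(K)$ times, so all degrees stay $O(K)$. Hence every step is possible.

In the first round choose a special slot $(\gamma,\alpha)$ for every $\gamma$. Together with the suitably oriented edges of $G$ this gives $N$ slots, by \eqref{count}. Discard at most two of them. Divide the rest into triples so as to minimize the number of pairs of slots that lie in one triple and share an index. This number is zero. Otherwise, take an offending triple and another triple having no index in common with it. Exchanging an offending slot with a slot of the second triple would lower the number.

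In the second round choose $\beta,\delta$ for each triple. In the third choose the auxiliary indices of the switches.
\end{proof}

Split the switches of each active pair into three groups of $K$, and apply Lemmas \ref{graph}, \ref{blocks} and \ref{cover}. The total probability of failure is
$$O(m^8/p)+O\big(m\,p^{30}(1-c)^K\big),$$
which tends to zero. So for large $m$ we may fix a point $\bb\in\BB(\ZZ/p^2)$ satisfying all their conclusions. Keep the solutions provided by Lemma \ref{cover}, and discard the switches for which none was chosen. For each active pair the outputs $\theta_j$ now form a union of three complete families. In particular:
\begin{equation}\label{tune}
\begin{gathered}
\text{for every active pair and every $y\in E(\ZZ/p^2)$ there is}\\
\text{a set $J$ of its switches such that }\ \omega+\textstyle\sum_{j\in J}\theta_j+y=0 .
\end{gathered}
\end{equation}

Call a point of a core modulo $p$ \emph{forbidden} if it is a foot of a hub, of any solution of a plain block, or of one of the chosen solutions of the switches. As the construction proceeds, the feet that we choose become forbidden too. There will always be $O(m)$ forbidden points on each core.

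Let $(\gamma,\alpha)$ be a slot, and let $\beta,\delta$ belong to its triple. An \emph{admissible choice} for the slot consists of points
$$\by=(u_i\otimes v_i)\in\Sigma_{\gamma\alpha}^{a_\gamma}(\ZZ/p^2),\qquad \by'=(u_i'\otimes v_i')\in\Sigma_{\gamma\beta}^{a_\gamma}(\ZZ/p^2),$$
and of sets $J,J'$ as in \eqref{tune} for $\sum y_i$ and $\sum y_i'$, subject to the following conditions.
\begin{itemize}
\item The sum maps are \'etale at $\by$ and $\by'$.
\item The first feet $[u_1]$ and $[u_1']$ agree modulo $p$. They are equal if the slot is ordinary, and different if it is special.
\item Apart from this coincidence, all feet are distinct modulo $p$, and none is forbidden.
\end{itemize}
Admissible choices exist, by regularity and Theorem \ref{lw}.

Fix an admissible choice for an ordinary slot, and let $\xi$ be a tangent vector to $\BB$ at $\bb$ modulo $p$. By \'etaleness, $\xi$ determines a motion of each solution of a switch, and so variations $\dot\theta_j$. It then determines motions of $\by$ and $\by'$ that preserve the equations \eqref{tune}. The difference between the velocities of $[u_1]$ and $[u_1']$ lies in the tangent line to $C_\gamma$. It defines a linear form $\rho(\xi)$ over $\FF_p$.

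\begin{lem}\label{detect}
Let $(\gamma,\alpha)$ be an ordinary slot, and let $\xi$ be an $\FF_p$-rational tangent vector that is not neutral on $\gamma\alpha$. Then $\rho(\xi)\neq0$ for some admissible choice.
\end{lem}

\begin{proof}
Suppose not. We drop the subscript $\gamma\alpha$. Let $\mathcal A$ be the set of $\by\in\Sigma^{a_\gamma}(\FF_p)$ such that the sum map is \'etale at $\by$, the feet of $\by$ are distinct and not forbidden, and the sum map for $\gamma\beta$ is \'etale at some geometric point with the same first foot. By Theorem \ref{lw}, $\mathcal A$ has density $1-O(m/p)$. Moreover, any two points of $\mathcal A$ with the same first foot lift to admissible choices with the same $\by'$ and $J'$.

Fix an admissible choice lifting $\by\in\mathcal A$, and vary only $J$. The velocity of $[u_1]$ is $-\pi_\by(\sum_J\dot\theta_j)$ plus a term independent of $J$. It equals the velocity of $[u_1']$, which does not depend on $J$. By Lemma \ref{additive}, $\pi_\by(\dot\theta_j)$ is a linear function of $\theta_j$ modulo $p$. The common kernel of the $\pi_\by$, $\by\in\mathcal A$, is defined over $\FF_p$, and it is zero by Lemma \ref{sums} $(ii)$ and Theorem \ref{lw}. So these forms span $E^\vee$, and there is $\Lambda\in\mathrm{End}(E(\FF_p))$ with $\dot\theta_j=\Lambda\theta_j$ for all $j$.

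Differentiating \eqref{tune}, we obtain for every admissible choice
$$\sum\dot y_i=-\dot\omega-\Lambda\Big(\sum_{j\in J}\theta_j\Big)=\Lambda\Big(\sum y_i\Big)+\kappa,\qquad\kappa:=\Lambda\omega-\dot\omega .$$
This equation defines the velocity of $[u_1]$ as a rational function of $\by$, which belongs to a fixed algebraic family of such functions. The function takes equal values at any two points of $\mathcal A$ with the same first foot. Such pairs have density $1-O(m/p)$ among the $\FF_p$-points of the geometrically irreducible variety $\Sigma^{a_\gamma}\times_{C_\gamma}\Sigma^{a_\gamma}$. By Theorem \ref{lw}, the equality holds identically on this variety. Lemma \ref{motion} now gives $\dot\omega=(M\otimes1+1\otimes M')\omega$, where $M,M'$ induce $\dot C_\gamma,\dot C_\alpha$. So $\xi$ is neutral on $\gamma\alpha$, a contradiction.
\end{proof}

\begin{prop}\label{minimal}
For all large $r$ there is a configuration of genus $g(r)$, with $n=r+1$, that satisfies the hypotheses of Proposition \ref{smoothing} and contains a plain block.
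\end{prop}

\begin{proof}
\emph{Step 1: the pairs $\gamma\alpha$ and $\gamma\beta$.} Lemma \ref{graph} attaches independent test forms to the ordinary slots. Regard them as forms on the tangent space to $\BB$. We replace them, one at a time, by forms $\rho$. At a given slot, take an $\FF_p$-rational vector $\xi$ on which its test form is nonzero and all the other current forms vanish. Then $\xi$ is not neutral on the slot. Lemma \ref{detect} gives an admissible choice with $\rho(\xi)\neq0$, and the replacement preserves independence. In the end we have admissible choices for all ordinary slots, with independent forms $\rho$. Make any admissible choices for the special slots.

For each slot, combine $u_1\otimes v_1$ and $u_1'\otimes v_1'$ with a third component $\tau\,v_1\otimes v_1'\in E_{\alpha\beta}$. For an ordinary slot take $\tau=1$, which gives a tripod. For a special slot take $\tau=p$, which gives a thin fork with root $\gamma$. The other entries of $\by$ and $\by'$ are bridges.

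\emph{Step 2: the pairs $\alpha\beta$, $\alpha\delta$ and $\beta\delta$.} We treat the triples one at a time. For each of the three slots choose $\mathbf q\in\Sigma_{\alpha\beta}^3$ and $\mathbf q'\in\Sigma_{\alpha\delta}^3$ with the same first foot on $C_\alpha$. Complete $q_1,q_1'$ to a \emph{second tripod}, and keep the other entries as bridges. Let $w_1,w_2,w_3\in\Sigma_{\beta\delta}$ be the third components of these three tripods. Choose also two bridges on $\beta\delta$. Modulo $p$, we require that:
\begin{itemize}
\item for each slot the sum maps are \'etale at $\mathbf q$ and $\mathbf q'$, and $\pi_{\mathbf q}(v_1\otimes v_1')\neq0$;
\item the two bridges and $w_1,w_2,w_3$ satisfy the conclusion of Lemma \ref{sums} $(i)$;
\item the feet of the new connectors are distinct and not forbidden.
\end{itemize}
By Lemma \ref{sums}, these are nonempty open conditions on a geometrically irreducible variety from a fixed family, except that the forbidden points exclude a further proportion $O(m/p)$. So they can be met over $\FF_p$. Lift the choice to $\ZZ/p^2$. For each of these seven active pairs, choose $J$ as in \eqref{tune}, where $y$ is the sum of the components placed on the pair in Steps 1 and 2.

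\emph{Step 3: the configuration.} Take the hubs, the connectors and forks of Steps 1 and 2, and the switches that belong to the chosen sets $J$. On every pair that is neither active nor occupied by one of these switches, put a plain block with a solution over $W/p^2$. Such solutions exist by Lemma \ref{blocks} $(ii)$ and Hensel's lemma, and such pairs exist by Lemma \ref{plan}. We obtain a connected configuration $\mathbf z\in Z(W/p^2)$ with $\Omega(\mathbf z)=0$. It satisfies $(i)$, $(ii)$ and $(iii)$ of Proposition \ref{smoothing} by construction.

A switch contributes as much to the genus as five plain blocks. A tripod or a fork contributes as much as the two bridges from which it was formed. Each pair $\beta\delta$ carries two bridges instead of three. So the genus is $g_0-\lfloor N/3\rfloor=g(r)$.

\emph{Step 4: surjectivity of $d\Omega$.} We work modulo $p$. Let $Z'\supset Z$ be the scheme obtained by allowing all tripods to be arbitrary forks. Near $\mathbf z$, the subscheme $Z$ is cut out by one equation for each tripod, namely the equality of two feet. It suffices to show that these equations and the coordinates of $\Omega$ have independent differentials on $Z'$.

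First consider the equations $\Omega=0$ on all pairs other than the pairs $\beta\delta$. Take them in this order: the pairs occupied by blocks, then the pairs $\gamma\alpha,\gamma\beta$, then the pairs $\alpha\beta,\alpha\delta$. They are \'etale, respectively, in the variables of the blocks, in $\by,\by'$, and in $\mathbf q,\mathbf q'$. So they are independent and cut out a smooth germ. As coordinates on this germ we may take $\bb$, the scalars $\tau$ of Step 1, the corresponding scalars $\tau'$ of the second tripods, and the bridges on the pairs $\beta\delta$.

On this germ the remaining equations form a triangular system.
\begin{itemize}
\item The equations of the tripods of Step 1 involve only $\bb$. Their differentials are the independent forms $\rho$.
\item The equation of a second tripod involves only $\bb$ and the scalar $\tau$ of its own slot. Its derivative in $\tau$ is $\pm\pi_{\mathbf q}(v_1\otimes v_1')\neq0$.
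\item The map $\Omega_{\beta\delta}$ is \'etale in the two bridges and the three scalars $\tau'$ of its triple. These variables occur in no other equation.
\end{itemize}
Hence $d\Omega$ is surjective.
\end{proof}

We can now prove the main result of the paper.

\begin{teo}\label{existence}
For all sufficiently large $r$ and all $g\geq g(r)=\lceil\frac{r(r+1)}6\rceil+1$, there is a complex spin curve $(C,L)$ of genus $g$ such that $h^0(L)=r+1$, the bundle $L$ is very ample and $\Psi_L$ is injective.
\end{teo}

\begin{proof}
For $g=g(r)$, apply Proposition \ref{smoothing} to the configuration of Proposition \ref{minimal}. For $g=g(r)+s$ we add $s$ bridges to one of its plain blocks, say on $\alpha\beta$. Choose $w_1,\dots,w_s\in\Sigma_{\alpha\beta}(\overline\FF_p)$ whose feet are distinct from each other and from all the feet of the configuration. The scheme
$$\Big\{(\by,\mathbf c)\in\Sigma_{\alpha\beta}^{k_{\alpha\beta}}\times\mathbb A^s:\ \omega_{\alpha\beta}+\sum y_i+\sum c_jw_j=0\Big\}$$
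is \'etale over $\mathbb A^s$ at the given solution with $\mathbf c=0$. So it has an $\overline\FF_p$-point with all $c_j\neq0$ at which it is still \'etale and all feet are still distinct. Lift this point to $W/p^2$, and replace the block by the bridges $y_i$ and $c_jw_j$. The variables $\by$ occur only in $\Omega_{\alpha\beta}$, which is \'etale in them, so $d\Omega$ remains surjective. Proposition \ref{smoothing} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{necessary} is necessary. For large $r$ it is sufficient, by Theorem \ref{existence} and Fact \ref{criterion}. The three properties of $L$ in Theorem \ref{existence} define an open subset of $\cS^r_g$, so they hold at a general point of the component.
\end{proof}

\begin{oss}\label{last}
Some lower bound on $r$ is needed in Theorem \ref{main}. By Clifford's theorem $\cS^r_g$ is empty for $g\leq2r$, and $g(r)\leq2r$ for $1\leq r\leq10$. Hence $r_0\geq11$. The value of $r_0$ given by our proof depends on the constants in Theorem \ref{lw} and Lemma \ref{cover}, and is presumably far from the smallest possible one. What remains of Problem \ref{problem} is to list the finitely many exceptional pairs.
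\end{oss}

\end{document}
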